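\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assertion}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prb}{Problem}[section]
\theoremstyle{definition}
\newtheorem*{examp}{Example}
\newtheorem*{rk}{Remark}

\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Two-coloured minimal spanning trees\\ and a rooted Gilbert--Pollak inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour a finite planar set in two colours, and divide the total length of the minimal spanning trees of the colour classes by the length of the minimal spanning tree of the whole set. The supremum of this MST-ratio was known to lie between $2.154$ and $2.427$, and the recent proofs of the Gilbert--Pollak conjecture lower the second number to $2.310$. We prove that the supremum lies between $2.2341$ and $2.2394$. This determines its first two decimals; the exact value remains open. The upper bound comes from a new inequality of Gilbert--Pollak type, for networks in which the edge at one terminal is cheaper than the others. For this inequality we find the best constant, $\sqrt{5-2\sqrt3}$.

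Bibliography: 12 items.
\end{abstract}

\section*{Introduction}

Two questions meet in this paper. The older one asks how much a spanning tree can be shortened by adding points. The newer one asks how much longer spanning trees can become when the points are divided between two colours.

For a finite set $A\subset\R^2$, let $\mst(A)$ be the length of its minimal spanning tree, with $\mst(\emptyset)=0$, and let $\smt(A)$ be the length of a shortest network containing $A$. In 1968 Gilbert and Pollak~\cite{GP} conjectured that $\smt(A)\ge\frac{\sqrt3}2\mst(A)$. Chung and Graham~\cite{CG} obtained the factor $0.824$. Du and Hwang~\cite{DH} proposed to deform a counterexample into a polygon made of equilateral triangles, but their argument was incomplete, see~\cite{IT}. Proofs of the conjecture appeared in December 2026; see Bardamov~\cite{Bar}, Zeng~\cite{Zeng}, and the further references given there.

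The second question arose in the topological analysis of coloured data. For $B\subset A$, where $A$ has at least two points, the \emph{MST-ratio}
$$
\mu(A,B)=\frac{\mst(B)+\mst(A\setminus B)}{\mst(A)}
$$
measures how thoroughly the two colours are mixed. It was studied by Cultrera di Montesano, Draganov, Edelsbrunner and Saghafian~\cite{CDES}, by Dumitrescu, Pach and T\'oth~\cite{DPT}, and by Jabal Ameli, Motiei and Saghafian~\cite{JMS}. The basic extremal problem is to find the supremum $\mu^*$ of $\mu(A,B)$ over all finite planar sets and their colourings. Theorem~1 of~\cite{CDES} gives $2.154\le\mu^*\le2.427$. The upper bound there rests on the estimate of Chung and Graham, and the Gilbert--Pollak inequality improves it to $4/\sqrt3=2.3094\ldots$

Our main result, Theorem~\ref{th:main}, is that
$$
2.23417\ldots=\frac{4+4\sqrt3-2\sqrt{1+2\sqrt3}}3\ \le\ \mu^*\ \le\ 1+\sqrt{5-2\sqrt3}=2.23931\ldots
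$$
Thus neither of the known bounds is sharp, and the remaining interval is about thirty times shorter. We do not close it completely.

Applying the Gilbert--Pollak inequality to each colour is wasteful, because a branching point of the spanning tree of $A$ is missing from only one of the two classes. To exploit this we put
$$
\kappa=\sqrt{5-2\sqrt3}=1.23931\ldots
$$
and prove, in Theorem~\ref{th:rooted}, that for all points $o,s$ and every non-empty finite set $Y$ in the plane
$$
\mst\bigl(Y\cup\{o\}\bigr)\le|o-s|+\kappa\,\smt\bigl(Y\cup\{s\}\bigr).\eqno{(\dagger)}
$$
The constant $\kappa$ cannot be decreased.

The paper is arranged as follows. Section~\ref{sec:prelim} introduces the two sides of $(\dagger)$ in the generality that we need. Section~\ref{sec:polygons} transfers the inequality from the plane to flat polygons, which may overlap themselves. In Section~\ref{sec:extremal} we show that an extremal counterexample would consist of equal equilateral triangles, and in Section~\ref{sec:equilateral} we exclude this case. Section~\ref{sec:ratios} contains both bounds for $\mu^*$.

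The proof of $(\dagger)$ does not assume the Gilbert--Pollak inequality, but it owes much to the work on it. The general plan, including the use of distances inside a polygon, is that of Du and Hwang~\cite{DH}. From Bardamov~\cite{Bar} we take the functional $g$ of Section~\ref{sec:prelim}, the two-sided variation combined with a second maximization, and the barycentric proof of de Wet's estimate~\cite{Wet} for lattice sets. A flat disc surrounding the network, with repeated terminals on its boundary, is used by Zeng~\cite{Zeng}. Bardamov stays in the plane by admitting marked points inside the edges of spanning trees. That device is not available here: the marked form of $(\dagger)$ already fails for a vertex of an equilateral triangle and the midpoint of the opposite side. Instead we vary the flat polygon itself, and allow some of its vertices not to be terminals.

\section{Preliminaries}\label{sec:prelim}

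\subsection{Rooted networks}

Let $(Z,d)$ be the plane or a compact geodesic space glued from finitely many Euclidean triangles and segments. A \emph{network} is a connected union of finitely many shortest paths. Let $o\in Z$, and let $Y\subset Z$ be finite and non-empty. We call $o$ the \emph{root}, and the points of $X=Y\cup\{o\}$ the \emph{terminals}. The case $o\in Y$ is allowed.

A \emph{rooted network} for $(o,Y)$ consists of a path from $o$ to some point $s$, called the \emph{trunk}, and a network containing $Y\cup\{s\}$, called the \emph{crown}. Either may be a single point. Its \emph{cost} is the length of the trunk plus $\kappa$ times the length of the crown. The least cost is denoted by $w(o,Y)$. It is attained, since it suffices to consider trees with at most $|Y|$ nodes besides the terminals. In the plane, $(\dagger)$ says that $\mst(X)\le w(o,Y)$. Note that $d(o,p)\le w(o,Y)$ for all $p\in Y$.

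\begin{ass}\label{ass:cut}
Let $N$ be a rooted network of least cost for $(o,Y)$, where $|X|\ge2$.
\begin{description}
\item[(1)] $N$ is a tree whose leaves are terminals. The trunk meets the crown only at $s$, and $s$ is not a leaf of the crown unless $s\in Y$.
\item[(2)] Any point $v\in N$ other than a leaf cuts $N$ into two rooted networks of positive cost, with roots $o$ and $v$. Their costs add up to the cost of $N$, and their terminal sets satisfy $X_1\cup X_2=X\cup\{v\}$, $X_1\cap X_2=\{v\}$ and $|X_i|\ge2$.
\end{description}
\end{ass}

\begin{proof}
(1) The crown is a shortest network, hence a tree with leaves in $Y\cup\{s\}$. The trunk is a shortest path from $o$ to the crown. If $s\notin Y$ were a leaf of the crown, we could transfer a short arc from the crown to the trunk, which lowers the cost because $\kappa>1$.

(2) If $v\ne o$ lies on the trunk, the first network is the part of the trunk between $o$ and $v$, and the second is the rest of $N$. Otherwise take a component of $N\setminus\{v\}$ that does not contain $o$. It lies in the crown. Its closure, with trivial trunk, is the second network, and the rest of $N$ is the first. Each part contains a leaf of $N$.
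\end{proof}

\subsection{Levels}

Let $V$ be a finite metric space and $X\subset V$ a set of $m\ge1$ points. Join two points of $V$ if their distance is at most $t$, and let $n_X(t)$ be the number of components of this graph that meet $X$. The \emph{levels} $\lambda_1\le\dots\le\lambda_{m-1}$ of $X$ are defined by $n_X(t)-1=\#\{j:\lambda_j>t\}$. Following~\cite{Bar}, put
$$
g_V(X)=\sum_j\lambda_j=\int_0^\infty\bigl(n_X(t)-1\bigr)\,dt .
$$
This number depends continuously on the distances, also when some of them tend to zero.

\begin{ass}\label{ass:g}
The function $g$ has the following properties.
\begin{description}
\item[(1)] $g_V(V)=\mst(V)$ and $g_V(\{p,q\})\le d(p,q)$.
\item[(2)] If $X\subset X_1\cup X_2$ and $X_1\cap X_2\ne\emptyset$, then $g_V(X)\le g_V(X_1)+g_V(X_2)$.
\item[(3)] If $f\colon V\to V'$ is $1$-Lipschitz, then $g_{V'}(f(X))\le g_V(X)$.
\end{description}
\end{ass}

\begin{proof}
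By Kruskal's algorithm the levels of $V$ are the edge lengths of a minimal spanning tree, and $p,q$ lie in one component for $t\ge d(p,q)$. In (2) we have $n_X\le n_{X_1}+n_{X_2}-1$ for every $t$. In (3) each component is mapped into a component.
\end{proof}

A pair $p,q\in V$ is called \emph{eligible} if $p$ and $q$ cannot be joined by a chain in $V$ whose steps are all shorter than $d(p,q)$. By induction on length, discarding the other pairs does not change the components for any $t$. Hence the levels can be computed in any weighted graph that contains all eligible pairs, and every level is the length of an eligible pair. A pair that is not eligible remains so after a small change of the distances.

\section{Reduction to flat polygons}\label{sec:polygons}

\subsection{Polygons}

Let $\tau$ be a triangulation, by diagonals, of an abstract $n$-gon with vertices $1,\dots,n$ in cyclic order. Let $P=(P_1,\dots,P_n)$ be points of the plane such that $P_iP_jP_l$ has non-negative oriented area for every triangle $i<j<l$ of $\tau$. Take disjoint copies of the sets $\conv\{P_i,P_j,P_l\}$, some of which may be segments or points, and glue them along the diagonals of $\tau$. The resulting space $\Pi=\Pi(\tau,P)$, with its intrinsic metric and its vertex set $V$, is called a \emph{generalized $n$-gon}. A generalized $2$-gon is a segment, possibly of length zero. The natural map $\Pi\to\R^2$ is the \emph{development}. It is $1$-Lipschitz and need not be injective.

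By Reshetnyak's gluing theorem $\Pi$ is a CAT(0) space, in which every triangle is convex. So shortest paths are unique, and the nearest-point projection onto a closed convex subset is $1$-Lipschitz, see~\cite[II.11.1 and II.2.4]{BH}.

Fix $\tau$ and describe the points of $\Pi$ by barycentric coordinates. The distance between two points is the minimum of a sum of Euclidean distances, taken over the crossing points on the diagonals that separate them. It is therefore continuous in $P$ and in the two points. Consequently $g_V(X)$ and $w(o,Y)$ are continuous functions of $P$.

If no triangle is degenerate, $\Pi$ is called a \emph{flat polygon}. It is a disc that is locally Euclidean in its interior. Its shortest paths are polygonal, bend only at vertices, and do not pass through a vertex with angle less than $\pi$. A \emph{diagonal} of $\Pi$ is a straight segment between two vertices that otherwise lies in the interior.

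As in the plane, any family of non-crossing diagonals extends to a triangulation into non-degenerate triangles. It is enough to find a diagonal in any flat disc with at least four vertices. By the Gauss--Bonnet formula, at least three of its angles are less than $\pi$. Take such a vertex $v$, with neighbours $a$ and $b$. If the shortest path from $a$ to $b$ contains no diagonal, it is the boundary arc that avoids $v$. Then the angles at $a$ and $b$ are less than $\pi$, and the shortest path from $v$ to any fourth vertex starts with a diagonal.

We call a space $Z$ with a finite vertex set $V$ \emph{good} if
$$
g_V\bigl(Y\cup\{o\}\bigr)\le w(o,Y)\quad\text{for all $o\in V$ and all non-empty $Y\subset V$.}\eqno{(*)}
$$

\subsection{Unfolding}

\begin{ass}\label{ass:unfold}
If all flat polygons are good, then $(\dagger)$ holds.
\end{ass}

\begin{proof}
We prove that $\mst(X)\le w(o,Y)$ in the plane by induction on $|X|$. This is clear if $X$ is collinear. Otherwise let $N$ be a rooted network of least cost. After projecting, we may assume that $N\subset\conv X$. If some terminal is not a leaf, cut $N$ there by Assertion~\ref{ass:cut}. Both new terminal sets are smaller than $X$, and $\mst(X)\le\mst(X_1)+\mst(X_2)$, so the induction hypothesis applies.

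Now let all terminals be leaves. Triangulate $\conv X$ with vertex set $X$. The surface $(\conv X)\setminus X$ deformation retracts onto the dual graph of this triangulation, so the triangles of its universal cover are glued in the pattern of a tree. The set $N\setminus X$ is connected and simply connected, and hence lifts to the cover. The lift meets finitely many triangles, and they form a subtree. With their vertices restored, they make up a flat polygon $\Pi$.

The closure of the lift is a rooted network in $\Pi$ with the same cost as $N$. Its set of leaves $\widetilde X$ lies in $V$. The projection to the plane is $1$-Lipschitz and maps both $V$ and $\widetilde X$ onto $X$. By Assertion~\ref{ass:g} we have $\mst(X)=g_X(X)\le g_V(\widetilde X)$, and by $(*)$ this is at most the cost of $N$.
\end{proof}

\subsection{Simplification of polygons}

\begin{lem}\label{lem:wedge}
If $Z$ is obtained from good spaces $Z_1$ and $Z_2$ by identifying a vertex of $Z_1$ with a vertex of $Z_2$, then $Z$ is good.
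\end{lem}

\begin{proof}
Let $v$ be the common vertex, and let $\pi_i\colon Z\to Z_i$ collapse the other part to $v$. A rooted network for $(o,Y)$ is mapped to rooted networks for $(\pi_i(o),\pi_i(Y))$, $i=1,2$, whose costs add up to its own. By Assertion~\ref{ass:g}(3), applied to the inclusion of vertex sets, the $i$th cost is at least $g_V(\pi_i(X))$. Either $X=\pi_i(X)$ for some $i$, or the sets $\pi_1(X)$ and $\pi_2(X)$ cover $X$ and both contain $v$. In the latter case we apply Assertion~\ref{ass:g}(2).
\end{proof}

\subsection*{Standing assumption}

Every generalized $2$-gon is good. Until the end of Section~\ref{sec:equilateral} we assume that some generalized polygon is not good, and we let $n\ge3$ be the least number for which there is such an $n$-gon. A \emph{counterexample} is a generalized $n$-gon together with a pair $(o,Y)$ violating $(*)$. By Assertion~\ref{ass:g}(1), it has at least three terminals.

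\begin{ass}\label{ass:flat}
In a counterexample one can change $\tau$, keeping $P$ and the metric space $\Pi$, so that $\Pi$ becomes a flat polygon.
\end{ass}

\begin{proof}
Among the triangulations that give the same space with the same $P$, choose one with the fewest degenerate triangles and, subject to this, with the least total length of edges.

No edge has length zero. Indeed, a diagonal of length zero would present $\Pi$ as two smaller generalized polygons joined at a vertex, contrary to Lemma~\ref{lem:wedge}. A side of length zero could be contracted together with its triangle, which would present $\Pi$ as a generalized $(n-1)$-gon.

Suppose that degenerate triangles exist. Let $ac$ be the longest of all their edges, and let $abc$ be a degenerate triangle on it, so that $b$ lies strictly between $a$ and $c$. If $ac$ is a side, then $\Pi$ consists of the two smaller generalized polygons cut off by $ab$ and $bc$, joined at $b$. This is again impossible. So $ac$ belongs to a second triangle $ace$, and we replace the diagonal $ac$ by $be$.

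If $ace$ is non-degenerate, the union of the two triangles is $ace$ both before and after the replacement, and the number of degenerate triangles drops. If $ace$ is degenerate, then $e$ lies strictly between $a$ and $c$, by the choice of $ac$. The union is then the segment $ac$ both before and after, and $be$ is shorter than $ac$. Either case contradicts the choice of $\tau$.
\end{proof}

\begin{ass}\label{ass:hull}
In a flat counterexample every vertex with angle less than $\pi$ is a terminal. Consequently $|P_i-P_o|\le w(o,Y)$ for all $i$.
\end{ass}

\begin{proof}
Suppose that $v\notin X$ has angle less than $\pi$. The shortest path $\sigma$ between the two neighbours of $v$ avoids $v$. Let $x_0,\dots,x_l$ be the consecutive vertices on $\sigma$. Since $\sigma$ is a simple arc, they occur in the same order on the boundary. If $x_{i-1}x_i$ is a diagonal, let $\Pi_i$ be the flat polygon that it cuts off on the side away from $v$. If it is a side, let $\Pi_i$ be this segment.

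The union $\Pi'$ of the $\Pi_i$ is a chain of polygons, each with fewer than $n$ vertices, joined at vertices. Its vertex set is $V\setminus\{v\}$, and it is good by Lemma~\ref{lem:wedge}. It is also convex in $\Pi$, because a shortest path could leave it and return only through points of the shortest path $\sigma$. Projection onto $\Pi'$ shows that $w(o,Y)$ is the same in $\Pi'$ as in $\Pi$. Hence $g_V(X)\le g_{V\setminus\{v\}}(X)\le w(o,Y)$, a contradiction.

The development of $\Pi$ lies in $\conv\{P_1,\dots,P_n\}$. An extreme point of this hull is the image of a vertex with angle less than $\pi$, that is, of a terminal. This gives the last statement.
\end{proof}

\section{Extremal polygons}\label{sec:extremal}

\subsection{Choice of a counterexample}

Normalize the counterexamples by $P_o=0$ and $w(o,Y)=1$. By Assertions~\ref{ass:flat} and~\ref{ass:hull}, all the $P_i$ then lie in the unit disc. There are finitely many choices of $\tau$, $o$ and $Y$, and the conditions on oriented areas are closed. By continuity, $g_V(X)$ attains a maximum $\gamma>1$ over the normalized counterexamples, and the set of maximizers is compact. Scaling shows that
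\begin{equation}\label{eq:gamma}
g_V\bigl(Y\cup\{o\}\bigr)\le\gamma\,w(o,Y)
\end{equation}
for every generalized $n$-gon and every pair $(o,Y)$ in it.

Among the maximizers choose one with the largest value of
$$
Q=\sum_{i=1}^n|P_i|^2 ,
$$
and call it \emph{extremal}. We take its polygon $\Pi$ to be flat. We may also assume that $o\notin Y$, since deleting $o$ from $Y$ preserves $X$ and does not increase $w$. Let $N$ be a rooted network of cost $1$ for $(o,Y)$. Give the trunk the weight $1$ and the edges of the crown the weight $\kappa$.

\begin{ass}\label{ass:full}
The tree $N$ meets the boundary of $\Pi$ exactly in its leaves, and these are all the terminals. Its edges are straight segments, and the trunk is the edge at $o$. Each branching point has degree three. The three weighted unit vectors of the edges leaving it have sum zero and are pairwise non-parallel.
\end{ass}

\begin{proof}
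Suppose that a vertex $v\in V$ lies on $N$ and is not a leaf. Cut $N$ at $v$ into rooted networks of costs $c_1,c_2>0$, where $c_1+c_2=1$. By Assertion~\ref{ass:g}(2) and~\eqref{eq:gamma},
$$
\gamma=g_V(X)\le g_V(X_1)+g_V(X_2)\le\gamma c_1+\gamma c_2=\gamma .
$$
So the first network, whose root is $o$, has least cost, and $g_V(X_1)=\gamma c_1$. Scaling by $1/c_1$ gives a normalized maximizer with a larger value of $Q$, which is impossible. Therefore $N\cap V=X$, this is the set of leaves, and the edges are straight.

Since $o\notin Y$ is a leaf and $|X|\ge3$, Assertion~\ref{ass:cut}(1) shows that the trunk has positive length and that $s$ is a branching point. No branching point lies on a side, because moving it along the inner normal would lower the cost. An edge touching a side at an inner point would then be this whole side, contrary to $|X|\ge3$. Thus $N\setminus X$ lies in the interior of $\Pi$.

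The first variation of the cost shows that the weighted unit vectors at each branching point have sum zero. The crown is a shortest network, so its edges meet at angles of at least $120^\circ$. Hence at most three of them meet at a point. Three of them cannot meet at $s$, since they would balance one another and leave the trunk unbalanced. At each branching point we thus have three vectors with sum zero and with lengths $\kappa,\kappa,\kappa$ or $1,\kappa,\kappa$. They form a non-degenerate triangle.
\end{proof}

\subsection{Variation}

Let $H$ be the graph of eligible pairs of $V$.

\begin{lem}\label{lem:H}
The graph $H$ is contained in a triangulation of $\Pi$ into non-degenerate triangles.
\end{lem}

\begin{proof}
The shortest path between the points of an eligible pair contains no other vertex, so it is a side or a diagonal. Suppose that eligible diagonals $pq$ and $p'q'$ cross at $z$, and let $p'$ be the nearest of the four ends to $z$. A corner at the interior point $z$ can be cut, and so
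$$
d(p',p)<d(p',z)+d(z,p)\le d(q,z)+d(z,p)=d(p,q).
$$
In the same way $d(p',q)<d(p,q)$, and $pq$ is not eligible. Hence the diagonals in $H$ do not cross, and they extend to a triangulation.
\end{proof}

From now on $\tau$ is such a triangulation. We do all computations in the development. We write $a\times b$ for the determinant of two vectors and $J$ for the rotation through $90^\circ$, so that $a\times Jb=a\cdot b$.

\begin{lem}\label{lem:motion}
Let a real number $\delta_e$ be given for every edge $e$ of $\tau$. Then there are vectors $v_1,\dots,v_n$ with $v_o=0$ such that the polygons $\Pi_t=\Pi(\tau,P+tv)$ have the following properties for all small $|t|$.
\begin{description}
\item[(1)] The length $d_t(e)$ of each edge $e$ of $\tau$ has derivative $\delta_e$ at $t=0$, and $d_t(e)\ge d(e)+t\delta_e$.
\item[(2)] $\Pi_t$ contains a rooted network for $(o,Y)$ of cost $1+\alpha t$, where $\alpha$ is a constant.
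\end{description}
\end{lem}

\begin{proof}
Choose velocities at the ends of one edge that give it the required derivative, and then add the triangles of $\tau$ one at a time. The velocity of each new vertex is determined by two independent linear equations. The inequality in (1) holds because $d_t(e)$ is a convex function of $t$. Adding a constant vector or a field $\theta JP_i$ to the velocities does not change the derivatives.

For a leaf $p$ of $N$, let $q_p$ be the weighted unit vector of its edge, directed towards $p$. Orient each edge $xy$ of $N$ away from $o$, and let $u_{xy}$ be its weighted unit vector. By the balance at the branching points, for arbitrary vectors $v_x$ at the nodes of $N$ we have
\begin{equation}\label{eq:torque}
\sum_{xy}u_{xy}\times(v_y-v_x)=\sum_{p\in X}q_p\times v_p .
\end{equation}
The same cancellation shows that $\sum q_p=0$ and that $\sum q_p\cdot P_p$ is the cost of $N$, which is $1$. Adding the field $\theta JP_i$ therefore increases the right side of~\eqref{eq:torque} by $\theta$, and adding a constant vector does not change it. So we can make the right side zero and also have $v_o=0$.

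Now assign velocities to the branching points, working from $Y$ towards the root. If the children $y,z$ of $x$ already have velocities, define $v_x$ by
$$
u_{xy}\times(v_y-v_x)=u_{xz}\times(v_z-v_x)=0 .
$$
This is possible because the two edges are not parallel. By~\eqref{eq:torque}, the same equation then holds for the trunk. Hence, when each node $x$ is moved by $tv_x$, every edge keeps its direction and its length is an affine function of $t$. By Assertion~\ref{ass:full}, the tree $N$ lies in the interior of $\Pi$ except at its leaves, and it reaches each leaf strictly inside the angle of $\Pi$. So the moved tree lies in $\Pi_t$ for small $|t|$.
\end{proof}

\begin{ass}\label{ass:equal}
All edges of $\tau$ have the same length.
\end{ass}

\begin{proof}
Introduce one unknown $\varphi(\lambda)$ for each length $\lambda$ that occurs in $H$, and one unknown $\delta_e$ for each edge of $\tau$ outside $H$. Suppose that the statement is false. Then there are at least two unknowns, so we can choose them, not all zero, in such a way that
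$$
\sum_j\varphi(\lambda_j)=0,
$$
where the $\lambda_j$ are the levels of $X$. Put $\delta_e=\varphi(d(e))$ for $e\in H$, and apply Lemma~\ref{lem:motion}. The velocities are not all zero. Let $g_t$, $w_t$ and $Q_t$ be the values of our three functions for $\Pi_t$.

For small $|t|$ all eligible pairs of $\Pi_t$ belong to $H$, so its levels can be computed in $H$. Each edge $e\in H$ has length at least $d(e)+t\varphi(d(e))$. Moreover, the map $\lambda\mapsto\lambda+t\varphi(\lambda)$ is increasing on the finite set of lengths in $H$. It follows that the $j$th level of $X$ in $\Pi_t$ is at least $\lambda_j+t\varphi(\lambda_j)$. Summing over $j$ and using~\eqref{eq:gamma}, we get
$$
\gamma\le g_t\le\gamma w_t\le\gamma(1+\alpha t)
$$
for both signs of $t$. Hence $\alpha=0$, $w_t=1$ and $g_t=\gamma$. So $\Pi_t$ and $\Pi_{-t}$ are normalized maximizers. But for $t\ne0$
$$
Q_t+Q_{-t}-2Q=2t^2\sum_i|v_i|^2>0,
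$$
which contradicts the choice of the extremal counterexample.
\end{proof}

\section{Equilateral polygons}\label{sec:equilateral}

We begin with the computation that produces the constant $\kappa$. Put
$$
h=\frac{\sqrt3}2,\qquad\text{so that}\qquad\kappa^2=\frac14+(2-h)^2 .
$$

\begin{lem}\label{lem:three}
If the points $o,a,b\in\R^2$ are at mutual distances at least $1$, then for every point $s$
$$
|o-s|+\kappa|a-s|+\kappa|b-s|\ge2 .
$$
\end{lem}

\begin{proof}
By Kirszbraun's theorem~\cite{Kir}, a $1$-Lipschitz map from a subset of $\R^2$ to $\R^2$ extends to a $1$-Lipschitz map of the whole plane. So we may assume that $o=(0,h)$, $a=(-\frac12,0)$ and $b=(\frac12,0)$. The vectors
$$
q_o=(0,1),\qquad q_a=\bigl(h-2,-\tfrac12\bigr),\qquad q_b=\bigl(2-h,-\tfrac12\bigr)
$$
have lengths $1,\kappa,\kappa$ and sum zero. The left side of the inequality is therefore at least
$$
q_o\cdot(o-s)+q_a\cdot(a-s)+q_b\cdot(b-s)=h+(2-h)=2 ,
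$$
as required.
\end{proof}

Let $\Pi$ be a flat polygon glued from equilateral triangles with side $1$. For $p\in V$, let $f_p$ be the function that is affine on every triangle, equals $1$ at $p$, and vanishes at the other vertices. It is $(1/h)$-Lipschitz, and $\sum_pf_p=1$. The next estimate is proved for the planar lattice in~\cite[Lemma~6.1]{Bar}, and the same argument works in $\Pi$.

\begin{lem}\label{lem:hat}
Every network $T\subset\Pi$ has length at least $h\bigl(\sum_p\max_Tf_p-1\bigr)$.
\end{lem}

\begin{proof}
Subdivide $T$ into segments, each lying in one triangle. Start from a single point, where $\sum_pf_p=1$, and add the segments one at a time, keeping the union connected. Along a segment of length $l$ only three of the functions change. Their increments have sum zero and absolute values at most $l/h$, so the positive increments add up to at most $l/h$. Hence adding this segment increases $\sum_p\max f_p$ by at most $l/h$.
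\end{proof}

\begin{ass}\label{ass:good}
Every generalized polygon is good.
\end{ass}

\begin{proof}
Otherwise take the extremal counterexample and its network $N$. By Assertion~\ref{ass:equal}, we can rescale it so that all its triangles are equilateral with side $1$. Let $m=|X|\ge3$. All levels are lengths of edges of $\tau$, so $g_V(X)=m-1$. We reach a contradiction by showing that $N$ costs at least $m-1$.

Let $m=3$. By Assertion~\ref{ass:full}, the network $N$ consists of three straight segments that leave $s$ in different directions. The development takes their ends to three distinct points of a triangular lattice with side $1$. By Lemma~\ref{lem:three}, the cost is at least $2$.

Let $m\ge4$, and put $x=f_o(s)\ge0$. The trunk has length at least $h(1-x)$. The crown contains $s$ and $m-1$ vertices different from $o$, so by Lemma~\ref{lem:hat} it has length at least $h(m-2+x)$. The cost is therefore at least
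$$
h(1-x)+\kappa h(m-2+x)\ge h+\kappa h(m-2).
$$
Since $h>0.866$ and $\kappa h>1.073$, this exceeds $m-1$ for all $m\ge4$.
\end{proof}

We can now state the rooted inequality in its final form.

\begin{thm}\label{th:rooted}
For all points $o,s\in\R^2$ and every non-empty finite set $Y\subset\R^2$,
$$
\mst\bigl(Y\cup\{o\}\bigr)\le|o-s|+\sqrt{5-2\sqrt3}\;\smt\bigl(Y\cup\{s\}\bigr).
$$
The constant is best possible.
\end{thm}

\begin{proof}
The inequality follows from Assertions~\ref{ass:unfold} and~\ref{ass:good}. For sharpness, take the equilateral triangle $o,a,b$ from the proof of Lemma~\ref{lem:three}, and put $Y=\{a,b\}$ and $s=\bigl(0,\frac1{4(2-h)}\bigr)$. The vectors $o-s$, $a-s$, $b-s$ are positive multiples of $q_o$, $q_a$, $q_b$. Hence $|o-s|+\kappa(|a-s|+|b-s|)=2=\mst(\{o,a,b\})$, and the inequality fails with any smaller constant.
\end{proof}

\section{Ratios}\label{sec:ratios}

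\subsection{Upper bound}

\begin{ass}\label{ass:upper}
For all finite sets $B\subset A\subset\R^2$,
$$
\mst(B)+\mst(A\setminus B)\le(1+\kappa)\mst(A).
$$
\end{ass}

\begin{proof}
Let $S$ be a minimal spanning tree of $A$. Choose a vertex $r$ and orient all edges away from it. For $C\subset A$, let $L(C)$ be the total length of the edges that start in $C$. We show that
\begin{equation}\label{eq:colour}
\mst(B)\le L(B)+\kappa L(A\setminus B).
\end{equation}

Cut $S$ at every vertex of $B$. This divides its edges into subtrees in which the points of $B$ occur only as leaves. Let $F$ be such a subtree containing at least two points of $B$, and let $o$ be its vertex nearest to $r$ in $S$.

If $o\in B$, then $F$ has exactly one edge $os$ that starts in $B$. The rest of $F$ is a network containing $s$ and $Y=(B\cap F)\setminus\{o\}$. By Theorem~\ref{th:rooted}, $\mst(B\cap F)$ is at most $|o-s|$ plus $\kappa$ times the length of the other edges of $F$.

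If $o\notin B$, then no edge of $F$ starts in $B$. Apply Theorem~\ref{th:rooted} with $Y=B\cap F$, placing both the root and $s$ at one point of $Y$. It shows that $\mst(B\cap F)$ is at most $\kappa$ times the length of $F$.

On any path of $S$, two consecutive points of $B$ lie in a common subtree $F$. So the minimal spanning trees of the sets $B\cap F$ together connect $B$, and~\eqref{eq:colour} follows. It remains to add~\eqref{eq:colour} to the same inequality for $A\setminus B$, and to use $L(B)+L(A\setminus B)=\mst(A)$.
\end{proof}

\subsection{Lower bound}

As in the construction of~\cite{CDES}, we use points that carry both colours. Each such point stands for two nearby points of different colours. This is legitimate because the lengths of minimal spanning trees depend continuously on the points.

\begin{examp}
Fix $y$ with $0<y<h$. For $i=1,\dots,l$, take the points
$$
b_i=(i,0),\qquad r_i=\bigl(i+\tfrac12,y\bigr),\qquad
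a_i^-=(i,y-h),\qquad a_i^+=\bigl(i+\tfrac12,h\bigr).
$$
Let the $b_i$ be blue, let the $r_i$ be red, and let the $a_i^\pm$ carry both colours. The whole set $A$ is spanned by the zigzag $b_1r_1b_2r_2\dots b_lr_l$ together with the vertical segments $b_ia_i^-$ and $r_ia_i^+$. Hence
$$
\mst(A)\le2l\Bigl(h-y+\sqrt{\tfrac14+y^2}\Bigr).
$$

The blue set $B$ has $3l$ points. The $l$ pairs $b_i,a_i^-$ are at distance $h-y<1$, and all other pairs in $B$ are at distance at least $1$. Therefore
$$
\mst(B)\ge l(h-y)+2l-1 .
$$
The central symmetry $z\mapsto(l+\frac32,y)-z$ takes the blue set to the red set, so the same bound holds for red. Letting $l\to\infty$, we obtain
\begin{equation}\label{eq:lower}
\mu^*\ge\frac{2+h-y}{h-y+\sqrt{\frac14+y^2}} .
\end{equation}

The right side of~\eqref{eq:lower} equals $c$ exactly when $(c-1)(h-y)+c\sqrt{\frac14+y^2}=2$. For $y=(c-1)/(2\sqrt{2c-1})$, this equation becomes
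$$
\sqrt3\,(c-1)+\sqrt{2c-1}=4 .
$$
Its solution is $c=\frac13\bigl(4+4\sqrt3-2\sqrt{1+2\sqrt3}\bigr)$. The corresponding value $y=0.331\ldots$ lies in $(0,h)$, so $\mu^*\ge c$.
\end{examp}

Together with Assertion~\ref{ass:upper}, the Example gives our main result.

\begin{thm}\label{th:main}
The supremum $\mu^*$ of the MST-ratio over all two-coloured finite subsets of the Euclidean plane satisfies
$$
\frac{4+4\sqrt3-2\sqrt{1+2\sqrt3}}3\le\mu^*\le1+\sqrt{5-2\sqrt3}.
$$
In particular, $2.2341<\mu^*<2.2394$.
\end{thm}

\begin{rk}
The constant in Theorem~\ref{th:rooted} is sharp, so the remaining gap cannot be closed by improving it. The proof of Assertion~\ref{ass:upper} never joins two points of one colour that lie in different subtrees $F$, and we do not know how much such edges can save.
\end{rk}

\begin{prb}
Is the lower bound in Theorem~\ref{th:main} equal to $\mu^*$?
\end{prb}

\end{document}
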